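# Decoherence-induced wave packet splitting at finite mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** One spontaneous emission is known to split the wave packet of an infinitely heavy atom at a node of a standing wave. We treat an atom of finite mass undergoing any number of emissions. We give an explicit wave function, built from a weighted sum over the emission times, and prove that the quantum trajectory approaches it with probability tending to one. It is a coherent superposition of two lobes whose width tends to a constant while their separation grows as $t^{3/2}$. The result is proved for the limiting dynamics near the node and carried over, with an error bound, to a driven and damped cavity with recoil and saturation. The density remains split at any nonzero detection efficiency.

## I. Introduction

A resonant field gradient pushes the two dressed states of an atom in opposite directions. This is the optical Stern-Gerlach effect, proposed in the seventies and observed in 1992 [1]. Chough, Nha, Kim, Youn and An [2] found a second way in which a standing wave divides a packet. Using quantum trajectory theory [3], they showed that a spontaneous emission near a node leaves two peaks even if the atom is infinitely heavy. Their derivation covers one early jump, after which the peaks lie at $\pm\sqrt2$ times the initial width. Later and repeated jumps were examined numerically.

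Related work has mostly frozen the motion or changed the measurement. Localization by detected emission was studied in Ref. [4]. For frozen motion, photodetection that is blind to a sign is known to produce mirror-image doublets [5,6]. Tunneling has been added in lattice gases through simulations and approximate effective models [7]. At finite mass, the atoms at a node that *never* emit form a nonspreading Gaussian [8].

The master equation that governs the node is that of Joos and Zeh [9]. Its *diffusive* trajectories, which describe homodyne detection, are proved to converge to a single Gaussian of fixed width [10]. Its trajectories with the jump operator $x-\langle x\rangle$ were found numerically to localize [11]. We know of no corresponding solution for direct photon counting, which is the case that splits the packet. The difficulty is that each jump raises the degree of a polynomial factor in the wave function, and the kinetic energy then mixes its coefficients.

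Here we solve this problem asymptotically. Apart from a sign, the whole emission record enters the state through one complex number. The inertia of the atom does not undo the splitting: the lobes leave the region of the initial packet, and the ratio of their separation to their width grows without bound.

Sect. II sets up the model. Sect. III states and proves the result, first near the node and then for the complete atom-cavity system. Sect. IV deals with imperfect detectors and the range of validity, and Sect. V is a summary.

## II. An atom at a node

### A. The full model

We take the driven cavity of Sect. IV of Ref. [2], with a coupling that is constant in time. On resonance,

$$
H=\frac{p_x^2}{2M}+i\hbar g_0\sin kx\,(\sigma_-a^\dagger-\sigma_+a)+i\hbar\mathcal E(a^\dagger-a).\tag{1}
$$

The collapse operators are $\sqrt{2\kappa}\,a$ and $\sqrt\gamma\,e^{-ikux}\sigma_-$. The recoil variable $u$ has any even probability distribution $w(du)$ on $[-1,1]$. The field starts in the coherent state of amplitude $\alpha=\mathcal E/\kappa>0$. The atom starts in $|g\rangle$, in a real Gaussian packet of rms width $\Delta x$ centered on $x=0$.

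Close to the node the atom scatters photons at the rate $\Gamma x^2$, where $\Gamma=4g_0^2\alpha^2k^2/\gamma$. This suggests the scales

$$
\omega=\sqrt{\frac{\hbar\Gamma}{M}},\qquad \ell=\sqrt{\frac{\hbar}{M\omega}},\qquad
\epsilon=\sqrt{\frac\omega\gamma}=\left(\frac{8\mu\alpha^2g_0^3}{\gamma^3}\right)^{1/4},\tag{2}
$$

where $\mu=\hbar k^2/2Mg_0$ is the small parameter of Ref. [2]. We put $y=x/\ell$, $\tau=\omega t$, $\partial=\partial/\partial y$, $p=-i\partial$ and $D=\Delta x/\ell$. The initial packet is $\psi_0\propto e^{-A_0y^2/2}$ with $A_0=1/(2D^2)$.

### B. The node model

We prove in Sect. III E that, for small $\epsilon$, the motion is described by

$$
\dot\psi=G\psi,\quad G=\tfrac i2\partial^2-\tfrac12y^2\quad\text{between emissions};\qquad
\psi\to y\psi\quad\text{at an emission}.\tag{3}
$$

We call this the node model. The kinetic energy and the damping enter it with equal strength.

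A *record* is a list of emission times $\tau_1<\dots<\tau_N\le\tau$. Its probability density is $\|\psi_\tau\|^2$, and the conditional state is $\varphi=\psi_\tau/\|\psi_\tau\|$. Each $\psi_\tau$ is a polynomial times a Gaussian and has parity $(-1)^N$, as is familiar for cat states under photon counting [6,12]. For vectors that depend on the record we use the norm

$$
\|\psi\|_{\rm rec}^2=\sum_N\int_{\tau_1<\dots<\tau_N}d\tau_1\cdots d\tau_N\,\|\psi\|^2 .
$$

We write $\mathbb P$ and $\mathbb E$ for probabilities and averages.

The average over records obeys $\dot\rho=-\frac i2[p^2,\rho]-\frac12[y,[y,\rho]]$. This is the equation of Ref. [9], and it also describes a free particle under a white-noise force of unit strength. The ensemble is therefore a centered Gaussian at all times, with variances

$$
V_y=D^2+\frac{\tau^2}{4D^2}+\frac{\tau^3}3,\qquad V_p=\frac1{4D^2}+\tau .\tag{4}
$$

Let $U(\tau,s)$ be the propagator of Eq. (3) for the part of the record after time $s$. Conservation of probability reads

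$$
\|U(\tau,s)\xi\|_{\rm rec}=\|\xi\|\tag{5}
$$

for every fixed vector $\xi$.

### C. The infinitely heavy atom

If the kinetic term is deleted, Eq. (3) gives

$$
\psi_\tau\propto y^Ne^{-(A_0+\tau)y^2/2}.\tag{6}
$$

For $N=1$ this is the split packet of Ref. [2], and for general $N$ it is the doublet of Ref. [6]. Its Fourier transform is the $N$th derivative of a Gaussian, in agreement with the $N+1$ momentum peaks seen numerically in Ref. [2]. We now find what replaces Eq. (6) when the atom can move.

## III. The effect of damping

### A. The split wave packet

With $\lambda=1+i$, define

$$
h(\tau)=\cosh\lambda\tau+\lambda A_0\sinh\lambda\tau,\qquad A=\frac{\dot h}{2ih},\qquad
Z=\frac{\frac12+\sum_{j=1}^Nh(\tau_j)}{h(\tau)}-\frac12 .\tag{7}
$$

Only $Z$ depends on the record. Put $n=\mathrm{Re}\,Z+\frac12$ and $A_r=\mathrm{Re}\,A$. We show below that $h\ne0$ and $A_r>0$. For $n\ge2$, let $\Phi$ be the normalized function

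$$
\boxed{\;\Phi(y)\propto(\mathrm{sgn}\,y)^N\,|y|^{Z}\,e^{-Ay^2/2}\;}\tag{8}
$$

and for $n<2$ set $\Phi=0$. Thus the photon number in the exponent of Eq. (6) is replaced by a count with complex weights.

Under the density $|\Phi|^2$, the variable $A_ry^2$ has the gamma distribution of shape $n$. As $n\to\infty$, the quantity $\sqrt{A_r}\,|y|-\sqrt n$ therefore becomes normal with variance $1/4$. The density then consists of two Gaussian lobes with

$$
\text{centers }\pm Y=\pm\sqrt{n/A_r},\qquad\text{variance }\frac1{4A_r}.\tag{9}
$$

Their separation is $4\sqrt n$ times their width.

Let $F=|\langle\Phi|\varphi\rangle|^2$ be the fidelity of the true trajectory to Eq. (8). It is controlled by two deterministic numbers,

$$
m=A_rV_y,\qquad\theta=3\min(\tau,\tfrac92)\,\frac{V_p^2}{V_y}.\tag{10}
$$

**Result 1.** *In the node model, for all $D>0$, $\tau>0$ and $\nu\ge2$,*

$$
\mathbb P(n<\nu)\le3.2\sqrt{\frac\nu m}+\frac{\theta m}{2\nu},\qquad
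\mathbb E\big[(1-F)\,\mathbf 1_{n\ge\nu}\big]\le\frac{\theta m}{2\nu}.\tag{11}
$$

*In particular,*

$$
1-\mathbb EF\le4.2\,\theta^{1/3}+4.6\,m^{-1/2}.\tag{12}
$$

The right side of Eq. (12) tends to zero as $\tau\to\infty$ for every initial width. The average includes all records, so no postselection is involved. The next two subsections give the proof.

### B. Successive atomic jumps

On each half-line, $\Phi$ is annihilated by

$$
B=y\partial+Ay^2-Z .\tag{13}
$$

We show that $B$ nearly annihilates the true trajectory as well.

Initially $A=A_0$ and $Z=0$, so $B\psi_0=0$. At an emission $Z$ increases by one, and

$$
(y\partial+Ay^2-Z-1)\,y\psi=y\,(y\partial+Ay^2-Z)\psi .\tag{14}
$$

Hence $B\psi$ jumps exactly as $\psi$ does. The jumps produce no error, however many there are.

Between emissions, $\ddot h=2ih$ and Eq. (7) give $\dot A=1-2iA^2$ and $\dot Z=-2iAZ-iA$. A direct computation gives

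$$
[B,G]=-i\partial^2-y^2-2iA\,y\partial-iA .
$$

Adding $\dot B=\dot Ay^2-\dot Z$, we find $\dot B+[B,G]=-2iAB+ip^2$. Since $\dot h=2iAh$,

$$
\frac d{d\tau}(hB\psi)=G\,(hB\psi)+ih\,p^2\psi .\tag{15}
$$

Equations (14) and (15) yield, for every record, the exact identity

$$
h(\tau)\,B\psi_\tau=i\int_0^\tau h(s)\,U(\tau,s)\,p^2\psi_s\,ds .\tag{16}
$$

To take its norm, we first sum over the emissions after $s$, using Eq. (5), and then over those before $s$. This shows that $\|U(\tau,s)p^2\psi_s\|^2_{\rm rec}$ is the ensemble moment $\langle p^4\rangle=3V_p(s)^2$. Since $V_p$ is increasing, the triangle inequality gives

$$
\mathbb E\|B\varphi\|^2=\|B\psi_\tau\|_{\rm rec}^2\le\frac{3V_p(\tau)^2}{|h(\tau)|^2}\left(\int_0^\tau|h|\,ds\right)^2 .\tag{17}
$$

It remains to estimate $f=|h|^2$. From $\ddot h=2ih$,

$$
f''=2|\dot h|^2,\qquad f'''=8\,\mathrm{Im}(\dot h\bar h),\qquad f''''=16f,
$$

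with $f(0)=1$, $f'(0)=0$ and $f'''(0)=16A_0$. Thus $f'$, $f''$ and $f'''$ are nonnegative for $\tau\ge0$, and $f\ge1$. Also

$$
A_r=\frac{f'''}{16f}=\frac{A_0+\int_0^\tau f\,ds}{f(\tau)}>0 .\tag{18}
$$

Taylor's formula gives $f(s+2)\ge(1+16\cdot2^4/24)f(s)>9f(s)$, so $|h(s)|\le|h(s+2)|/3$. For $\tau\ge2$, a geometric series then gives $\int_0^\tau|h|\le\frac32\int_{\tau-2}^\tau|h|$. Applying the Cauchy-Schwarz inequality on $[\tau-2,\tau]$, or directly on $[0,\tau]$, we obtain

$$
\left(\int_0^\tau|h|\,ds\right)^2\le\min(\tau,\tfrac92)\int_0^\tau f\,ds .
$$

Together with Eqs. (17) and (18), this proves

$$
\mathbb E\|B\varphi\|^2\le\theta m .\tag{19}
$$

### C. Distance from the split packet

We next convert Eq. (19) into a fidelity. The formal adjoint of $B$ is $B^\dagger=-y\partial-1+\bar Ay^2-\bar Z$, so

$$
B+B^\dagger=2(A_ry^2-n),\qquad[B,B^\dagger]=4A_ry^2 .\tag{20}
$$

It follows that

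$$
BB^\dagger=(B+2)^\dagger(B+2)+4(n-1).\tag{21}
$$

In the variable $\ln|y|$, this is the classical factorization of the Morse oscillator [13].

Let $n\ge2$, and define $B^\dagger$ as the closure of its action on smooth functions with compact support away from $y=0$. Equation (21) gives $\|B^\dagger\xi\|^2\ge4(n-1)\|\xi\|^2$. The range of $B^\dagger$ is therefore closed and equals the orthogonal complement of $\ker B$.

This kernel is spanned by the restrictions of $|y|^Ze^{-Ay^2/2}$ to the two half-lines. Since $\varphi$ has parity $(-1)^N$, its projection on the kernel is a multiple of $\Phi$. Hence $\varphi=\langle\Phi|\varphi\rangle\Phi+B^\dagger\xi$ for some $\xi$, and

$$
1-F=\|B^\dagger\xi\|^2=\langle\xi|B\varphi\rangle\le\frac{\sqrt{1-F}\;\|B\varphi\|}{2\sqrt{n-1}} .
$$

For $n\ge\nu\ge2$ this gives

$$
1-F\le\frac{\|B\varphi\|^2}{4(n-1)}\le\frac{\|B\varphi\|^2}{2\nu}.
$$

The second inequality of Eq. (11) now follows from Eq. (19).

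For the first inequality, Eq. (20) gives $\|B\varphi\|\ge A_r\langle y^2\rangle_\varphi-n$. If $n<\nu$, then at least one of two events occurs.

The first is $\|B\varphi\|>\nu$. By Eq. (19), its probability is at most $\theta m/\nu^2\le\theta m/(2\nu)$.

The second is $A_r\langle y^2\rangle_\varphi\le2\nu$. For such a record, Markov's inequality shows that a position measurement finds $A_ry^2\le4\nu$ with probability at least $\frac12$. Averaged over all records, $y$ has a density bounded by $(2\pi V_y)^{-1/2}$. The probability of the second event is thus at most

$$
2\cdot\frac{4\sqrt{\nu/A_r}}{\sqrt{2\pi V_y}}<3.2\sqrt{\frac\nu m}.
$$

This proves Eq. (11). Adding its two bounds and choosing $\nu=\max(2,m\theta^{2/3})$ gives Eq. (12). ∎

### D. The dynamics of an atom of finite mass

Consider any limit in which $\theta\to0$ and $m\to\infty$. Then $F\to1$ in probability. Equation (11) with $\nu=\max(\sqrt m,m\theta^{2/3})$ shows that $n\to\infty$ in probability, so the lobes become completely resolved.

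We can also identify the distribution of the separation. The joint distributions of the record and $y$ computed from $|\varphi|^2$ and from $|\Phi|^2$ differ on any event by at most $\mathbb E\sqrt{1-F}$, which tends to zero. In the first, $y$ is exactly normal with variance $V_y$. In the second, $|y|/Y\to1$ in probability. Hence

$$
Y/\sqrt{V_y}\ \longrightarrow\ |\mathcal N(0,1)|\quad\text{in distribution}.\tag{22}
$$

There are two limits of this kind.

*Long times.* Fix $D$ and let $\tau\to\infty$. Then $h\sim\frac12(1+\lambda A_0)e^{\lambda\tau}$, so that

$$
A\to\frac{1-i}2,\qquad m\sim\frac{\tau^3}6,\qquad\theta\sim\frac{81}{2\tau}.
$$

The mean infidelity is $O(\tau^{-1/3})$. Taking $\nu$ to be a small fixed fraction of $m$ in Eq. (11) shows that $1-F=O(1/\tau)$ in probability. In ordinary units, Eqs. (9) and (22) give

$$
\text{lobe width}\to\frac\ell{\sqrt2},\qquad
\frac{\text{separation}}{\ell\,(\omega t)^{3/2}}\to\frac2{\sqrt3}\,|\mathcal N(0,1)| .\tag{23}
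$$

Each lobe is as narrow as the single packet obtained by ideal homodyne detection [10]. The weight of a late emission in $Z$ is asymptotically $e^{-(1+i)(\tau-\tau_j)}$, so a damped resonator driven by the detector pulses computes the exponent.

These long-time conclusions hold for *every* smooth, rapidly decreasing initial packet of definite parity, with the sign factor in Eq. (8) adjusted to that parity. To see this, use Eq. (7) with any $A_0>0$. Equation (16) acquires the term $U(\tau,0)B\psi_0$, whose record norm is constant by Eq. (5). The white-noise force adds independent normal variables of variances $\tau$ and $\tau^3/3$ to the freely evolved $p$ and $y$. So $\langle p^4\rangle=O(\tau^2)$, the density of $y$ is at most $(2\pi\tau^3/3)^{-1/2}$, and $y/\sqrt{\tau^3/3}$ becomes standard normal. Apart from parity, these are the only properties of the initial state that were used.

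*Wide packets.* Let $D\ge1$, which for a given $\Delta x$ means a heavy atom. Then $V_p\le\frac14+\tau$ and $V_y\ge D^2+\tau^3/3$. Treating $\tau\le D^{2/3}$ and $\tau\ge D^{2/3}$ separately gives $\theta\le CD^{-2/3}$ for all $\tau$.

Moreover, $e^\tau/3\le\max(1,\sinh\tau)\le|h|\le2e^\tau$, so Eq. (18) gives $m\ge D^2(1-e^{-2\tau})/72$. Therefore

$$
1-\mathbb EF\le C\left[D^{-2/9}+(D^2\tau)^{-1/2}\right]\qquad\text{for all }\tau>0,\tag{24}
$$

with an absolute constant $C$. At early times $D^2\tau$ is the mean number of emissions. For a wide packet, Eq. (8) is thus accurate once this number is large, and it is accurate at every later time.

Equation (22) also locates the limit of the non-mechanical picture of Ref. [2]. For $\tau\ll D^{2/3}$ we have $V_y\simeq D^2$, and the jumps select two positions inside the original packet. For $\tau\gg D^{2/3}$, momentum diffusion carries the lobes far outside it. The same wave function covers both stages.

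### E. Effect of recoil, saturation and cavity decay

We now return to Eq. (1), keeping the sinusoidal mode, the excited state and the quantized field. Neither the directions of the emitted photons nor the cavity output need be observed.

**Result 2.** *Let $\epsilon\le1$. Consider any measurement on the emission times up to $\tau$ and the motional state at $\tau$. The probability of any event differs between the full model and the node model by at most $C\epsilon R$, where*

$$
R=V_y^{1/2}+\tau\left(1+V_p^{1/2}+V_y^{3/2}\right)\tag{25}
$$

*and $C$ depends only on $g_0/\gamma$, $\kappa/\gamma$ and $\alpha$.*

The proof uses a corrected trial vector, as in the theory of adiabatic elimination [14].

We first put $a=\alpha+b$, a standard displacement [15]. In the master equation this cancels the drive and replaces the cavity collapse operator by $\sqrt{2\kappa}\,b$. Since the cavity output is summed over, we may use this operator to generate the trajectories. Write

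$$
r=\frac\gamma{2g_0\alpha},\qquad K=\frac\kappa\gamma,\qquad S(y)=\frac{\sin r\epsilon y}{r\epsilon},
$$

so that $k\ell=r\epsilon$. The generator between jumps and the atomic jump operators become

$$
\mathcal G=\frac i2\partial^2+\frac S{2\epsilon}\left[\sigma_--\sigma_++\frac{\sigma_-b^\dagger-\sigma_+b}\alpha\right]-\frac{\frac12\sigma_+\sigma_-+Kb^\dagger b}{\epsilon^2},\qquad
C_u=-\frac{e^{-ir\epsilon uy}}\epsilon\,\sigma_- .
$$

The sign of $C_u$ is a choice of phase.

Let $\Psi$ be the unnormalized trajectory starting from $\psi_0|g,0\rangle$, where the second label counts quanta of $b$. A record now also lists the cavity jumps and the recoils $u_j$, which are integrated with $w$. We extend $\psi$ to these records by making it independent of the $u_j$, and zero if a cavity jump has occurred. Then $\Psi$ and $\psi|g,0\rangle$ are unit vectors in the record norm. Probabilities computed from two unit vectors differ by at most their distance, so it suffices to bound

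$$
d(\tau)=\big\|\Psi-\psi|g,0\rangle\big\|_{\rm rec}.
$$

Introduce the trial vector

$$
J\psi=\psi|g,0\rangle-\epsilon S\psi|e,0\rangle+c\,\epsilon^2S^2\psi|g,1\rangle,\qquad c=\frac1{2\alpha K}.
$$

Its overlap with $\Psi$ equals one at $\tau=0$. Differentiating the integrals over records, including their upper limits, gives

$$
\frac d{d\tau}\langle\Psi|J\psi\rangle_{\rm rec}=\langle\Psi|Q\psi\rangle_{\rm rec},\qquad
Q=\mathcal G^\dagger J+JG+\int w(du)\,C_u^\dagger Jy .\tag{26}
$$

The sums over records converge absolutely by the Cauchy-Schwarz inequality, because the Gaussian ensemble has finite moments. With $\chi(y)=\int w(du)\cos(r\epsilon uy)$, the nonzero components of $Q$ are

$$
\begin{aligned}
Q_{g0}&=\tfrac12(S^2-y^2),\\
Q_{e0}&=\frac{S-\chi y}\epsilon+\frac\epsilon2\left(2iS'\partial+iS''+Sy^2+\frac c\alpha S^3\right),\\
Q_{g1}&=\left(\frac1{2\alpha}-Kc\right)S^2-\frac{c\epsilon^2}2\left(2i(S^2)'\partial+i(S^2)''+S^2y^2\right),\\
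Q_{e1}&=c\epsilon S^2\left(\tfrac12S-\chi y\right).
\end{aligned}
$$

The first term of $Q_{g1}$ vanishes by the choice of $c$. For the other terms we use

$$
|S|\le\min\left(|y|,\frac1{r\epsilon}\right),\qquad|S'|\le1,\qquad|S''|\le r\epsilon,\qquad|(S^2)''|\le2,
$$

$$
|S-\chi y|\le\tfrac23r^2\epsilon^2|y|^3,\qquad|S^2-y^2|\le\tfrac13r^2\epsilon^2y^4 .
$$

The Gaussian moments then give $\|Q_{g0}\psi\|_{\rm rec}\le C\epsilon^2V_y^2$. The other three components have record norms at most $C\epsilon(1+V_p^{1/2}+V_y^{3/2})$. The last two terms of $J\psi$ have record norm at most $C\epsilon V_y^{1/2}$.

Let $d_*=\sup_{s\le\tau}d(s)$. The part of $\Psi$ orthogonal to $|g,0\rangle$ has norm at most $d_*$, and only this part overlaps with those three components and those two terms. Integrating Eq. (26) therefore gives, for $s\le\tau$,

$$
\tfrac12d(s)^2=1-\mathrm{Re}\,\big\langle\Psi_s\big|\,\psi_s\otimes|g,0\rangle\big\rangle_{\rm rec}\le C\epsilon^2\tau V_y^2+C\epsilon R\,d_* ,
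$$

where $V_y$ and $R$ are evaluated at $\tau$. Since $\tau V_y^2\le R^2$, taking the supremum over $s$ and solving the quadratic inequality yields $d_*\le C\epsilon R$. ∎

Let $\rho_c$ be the motional state of the full model, conditioned only on the emission times. Applying Result 2 to the projector on $\Phi$ gives

$$
\mathbb E\langle\Phi|\rho_c|\Phi\rangle\ge1-4.2\,\theta^{1/3}-4.6\,m^{-1/2}-C\epsilon R .\tag{27}
$$

For fixed $D$ we have $R=O(\tau^{11/2})$. Let $\mu\to0$ and $\tau\to\infty$ with $\epsilon\tau^{11/2}\to0$. Then the fidelity tends to one and Eq. (23) holds in the full model, for any fixed $g_0/\gamma$, $\kappa/\gamma$ and $\alpha$. This includes strong coupling and a mean photon number of one. The limit differs from the Raman-Nath limit, since the atom moves through a diverging number of initial widths.

## IV. Experimental consideration

A real detector registers each emission independently with some probability $\eta>0$. Missed photons scramble the relative sign of the lobes, but they do not destroy the splitting of the density. Define

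$$
n_\eta=\mathrm{Re}\,\frac{\frac12+\eta^{-1}\sum_{\rm detected}h(\tau_j)}{h(\tau)},\qquad
Y_\eta=\sqrt{\frac{\max(n_\eta,0)}{A_r}},\qquad L_\eta^2=\frac{1+\theta+1/\eta}{A_r}.
$$

**Result 3.** *In the node model, the position density conditioned on the detected emissions is even. For every $L>0$, the outcome $y$ of a position measurement satisfies*

$$
\mathbb P\Big(\big||y|-Y_\eta\big|>L\Big)\le1.8\,(L_\eta/L)^{2/3}.\tag{28}
$$

The density is even because the conditional state is a mixture of states of definite parity.

For the bound, Eq. (20) gives the operator inequality

$$
(A_ry^2-n)^2\le\tfrac12(B^\dagger B+BB^\dagger)=B^\dagger B+2A_ry^2 .
$$

By Eq. (19), $\mathbb E(A_ry^2-n)^2\le(\theta+2)m$.

Given the complete record, $n_\eta-n$ has mean zero and is independent of $y$. Its variance is at most $(\eta^{-1}-1)\sum_jf(\tau_j)/f(\tau)$. The mean emission rate at time $s$ is $V_y(s)\le V_y(\tau)$, so Eq. (18) bounds the average of this variance by $(\eta^{-1}-1)m$. Hence

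$$
\mathbb E(A_ry^2-n_\eta)^2\le(1+\theta+1/\eta)\,m .
$$

Since $|A_ry^2-n_\eta|\ge A_r|y|\,\big||y|-Y_\eta\big|$, we obtain $\mathbb E[y^2(|y|-Y_\eta)^2]\le L_\eta^2V_y$. For any $q>0$, the event $|y|<q\sqrt{V_y}$ has probability below $0.8q$. Markov's inequality on its complement bounds the left side of Eq. (28) by $0.8q+L_\eta^2/(qL)^2$. Taking $q=(L_\eta/L)^{2/3}$ completes the proof. ∎

As $\tau\to\infty$, $L_\eta^2$ tends to the constant $2(1+1/\eta)$, while $|y|$ is of order $\tau^{3/2}$. Atoms sorted by $Y_\eta$ therefore form two resolved peaks at any nonzero efficiency. By Result 2, Eq. (28) holds in the full model with the additional term $C\epsilon R$.

The sorting is essential. By Eq. (4) and Result 2, the unsorted position and momentum distributions lie within total variation distance $C\epsilon R$ of single Gaussians. In this regime the splitting is a correlation between the atom and the light it has emitted.

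Three limitations should be noted. First, the bounds refer to each given time, and they do not exclude occasional meetings of the two lobes along one trajectory. Second, in the full model we have proved the $t^{3/2}$ law only while $\epsilon R$ is small, and the separation is then still far below a wavelength. Third, the estimates are asymptotic and have not been optimized. Since $\epsilon^2(k\ell)^2=\hbar k^2/M\gamma$, they favor heavy particles with broad lines.

For the barium parameters of Ref. [2] ($\mu=1.1\times10^{-4}$, $\gamma=g_0/2$, $\alpha=1$, $k\Delta x=0.05$), Eq. (2) gives $\epsilon\approx0.29$ and $D\approx0.7$. With $D$ of order one, Eq. (4) indicates that the kinetic energy already matters at the typical time of the first emission. This $\epsilon$ is too large, however, for Eq. (27) to be informative, and we make no quantitative claim about the beam experiment simulated there.

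## V. Summary

We have extended decoherence-induced splitting from one early jump of an infinitely heavy atom to arbitrarily many jumps of a moving atom. The conditional wave function approaches $(\mathrm{sgn}\,y)^N|y|^Ze^{-Ay^2/2}$, where $Z$ is a linear filter of the emission record, and the error is bounded explicitly at every time. The two lobes settle to the width $\ell/\sqrt2$ while their separation grows as $t^{3/2}$. The same state arises in the complete atom-cavity model over a time window that becomes unbounded, in units of $1/\omega$, as $\mu\to0$. The two-peaked density survives at every nonzero detection efficiency.

## References

[1] A. P. Kazantsev, Sov. Phys. JETP **40**, 825 (1975); T. Sleator, T. Pfau, V. Balykin, O. Carnal and J. Mlynek, Phys. Rev. Lett. **68**, 1996 (1992).

[2] Y.-T. Chough, H. Nha, S. W. Kim, S.-H. Youn and K. An, "Decoherence-induced wave packet splitting," arXiv:quant-ph/0108005. For a Monte Carlo study of the cavity experiment, see also Phys. Rev. A **69**, 063817 (2004).

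[3] H. J. Carmichael, *An Open Systems Approach to Quantum Optics* (Springer, Berlin, 1993).

[4] M. Holland, S. Marksteiner, P. Marte and P. Zoller, Phys. Rev. Lett. **76**, 3683 (1996).

[5] A. V. Rau, J. A. Dunningham and K. Burnett, Science **301**, 1081 (2003).

[6] I. B. Mekhov and H. Ritsch, Phys. Rev. Lett. **102**, 020403 (2009); Phys. Rev. A **80**, 013604 (2009).

[7] G. Mazzucchi, W. Kozlowski, S. F. Caballero-Benitez and I. B. Mekhov, New J. Phys. **18**, 073017 (2016).

[8] R. Stützle *et al.*, Phys. Rev. Lett. **95**, 110405 (2005).

[9] E. Joos and H. D. Zeh, Z. Phys. B **59**, 223 (1985).

[10] L. Diósi, Phys. Lett. A **132**, 233 (1988); V. P. Belavkin and P. Staszewski, Phys. Lett. A **140**, 359 (1989); A. Bassi, D. Dürr and M. Kolb, Rev. Math. Phys. **22**, 55 (2010); V. N. Kolokoltsov, arXiv:2607.08507, Sect. 6.2, and references therein.

[11] G. Homa and L. Diósi, arXiv:1705.05032.

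[12] F. Minganti, N. Bartolo, J. Lolli, W. Casteels and C. Ciuti, arXiv:1601.02861.

[13] L. Infeld and T. E. Hull, Rev. Mod. Phys. **23**, 21 (1951).

[14] L. Bouten, R. van Handel and A. Silberfarb, J. Funct. Anal. **254**, 3123 (2008).

[15] B. R. Mollow, Phys. Rev. A **12**, 1919 (1975).
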